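# A short linear proof of the CR sphere theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Yang proved that a closed, universally embeddable CR three-manifold with nonnegative Yamabe constant and positive total $Q'$-curvature is contactomorphic to a quotient of the standard sphere. We give a simpler proof, which includes their sharp bound on the fundamental group. The curvature estimate comes from Stokes' theorem, an ordinary harmonic extension and a first eigenfunction. It does not use the solution of the CR Yamabe problem, the positive mass theorem, Green's function asymptotics, or analysis on asymptotically complex hyperbolic manifolds.

## 1. The theorem and its known proofs

All CR manifolds below are smooth, connected, strictly pseudoconvex and three-dimensional. We write $\xi$ for the contact distribution, and all contact forms are positive. A contact form $\theta$ has volume form $dV=\theta\wedge d\theta$, Webster curvature $R$ and torsion $A_{11}$. With the normalizations of [CY25], put

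$$E(\phi)=\int\Big(|\nabla_b\phi|^2+\tfrac14R\phi^2\Big)dV,\qquad F(\theta)=\int\big(R^2-4|A_{11}|^2\big)\,dV .$$

The CR Yamabe constant is $Y=\inf E(\phi)/\|\phi\|_4^2$. Thus $Y\ge0$ means that $E\ge0$.

The number $F(\theta)$ is the integral of $Q'=-2\Delta_bR+R^2-4|A_{11}|^2$. The form $\theta$ is *$Q$-flat* if Hirachi's $Q$-curvature, recalled in Section 2, vanishes. The *total $Q'$-curvature* of a closed embeddable CR manifold is defined as $\mathcal Q'=F(\theta)$, where $\theta$ is $Q$-flat. A CR manifold is *universally embeddable* if each of its finite covers has a CR embedding in some $\mathbb C^n$.

**Theorem** (Case–Yang [CY25]). *Let $M$ be a closed, universally embeddable CR three-manifold with $Y\ge0$ and $\mathcal Q'>0$. Then $(M,\xi)$ is contactomorphic to the quotient of the standard contact three-sphere by a finite group $\Gamma$ acting freely by contactomorphisms. Moreover, $|\Gamma|\le16\pi^2/\mathcal Q'$.*

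### Previous work

The main task is to bound the degrees of the finite covers of $M$. Case and Yang do this by applying to each cover the inequality $\mathcal Q'\le16\pi^2$ of [CY13, T], a CR analogue of an inequality of Gursky [Gu]. Their proof of that inequality has three inputs.

1. Takeuchi's theorem [T] that the CR Paneitz operator of an embeddable manifold is nonnegative. Its proof solves a Dirichlet problem at infinity for an asymptotically complex hyperbolic metric. This uses the Epstein–Melrose–Mendoza resolvent [EMM] and a boundary expansion with logarithmic terms.
2. The pointwise transformation law of $Q'$, which involves the fourth-order operators $P$ and $P'$ [CY13].
3. A CR Yamabe minimizer on each cover, together with the Yamabe constant of the sphere. These come from the theorems of Jerison and Lee [JL87, JL88] and the CR positive mass theorem [CMY].

Case, Cheng and Yang [CCY] gave another proof of the inequality for pseudo-Einstein manifolds with $Y>0$. It still needs Paneitz nonnegativity and input 2. It replaces input 3 by an expansion of the Green's function in Moser normal coordinates. I know of no simpler route in the literature.

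### What is new

The proof below invokes none of the three inputs. It rests on two observations.

* **An ordinary harmonic extension suffices** (Lemma 1). As in [T], we use that $(dd^cU)^2\le0$ for a harmonic function $U$ on a Kähler surface. However, we take a metric that is smooth up to the boundary. Then $d^cU$ has the wrong boundary value, but the resulting error is a square with the favorable sign.
* **A linear equation replaces the Yamabe equation** (Lemma 3). We put a bump function $\phi$ on one sheet of the cover and solve $Lv=\lambda\phi^2v$, where $L$ is the CR Yamabe operator. The Webster curvature of $v^2\theta$ is supported on that sheet, and its $L^2$ norm is bounded independently of the cover. This is a weighted version of an eigenfunction argument used in Riemannian geometry by Hijazi and Raulot [HR].

Input 2 is replaced by a first variation (Lemma 2). The idea of bounding degrees of covers is that of Case and Yang, and the final topological step uses the same general theorems as theirs.

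## 2. Conventions and standard facts

Let $Z_1$ be a local unit section of $T^{1,0}$, and let $\theta^1$ be the dual admissible coframe. Subscripts denote Tanaka–Webster covariant derivatives. The connection form $\omega$ is purely imaginary, and the structure equations are

$$
\begin{aligned}
d\theta&=i\,\theta^1\wedge\theta^{\bar1},\qquad
d\theta^1=\theta^1\wedge\omega+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\\
d\omega&=R\,\theta^1\wedge\theta^{\bar1}+A_{11,\bar1}\,\theta^1\wedge\theta-A_{\bar1\bar1,1}\,\theta^{\bar1}\wedge\theta .
\end{aligned}\tag{1}
$$

For real $u$ we have $|\nabla_bu|^2=2|u_1|^2$ and $\Delta_bu=u_{1\bar1}+u_{\bar11}$. Set

$$L=-\Delta_b+\tfrac14R,\qquad W_1=R_1-iA_{11,\bar1},\qquad Q=-\tfrac43W_{1,\bar1}.$$

The form $\hat\theta=e^u\theta$ has unit admissible coframe $\hat\theta^1=e^{u/2}(\theta^1+iu_{\bar1}\theta)$ and volume form $d\hat V=e^{2u}dV$. In this coframe, the standard transformation laws [Lee] are

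$$e^u\hat R=R-2\Delta_bu-2|u_1|^2,\qquad e^u\hat A_{11}=A_{11}+iu_{11}-iu_1^2. \tag{2}$$

With $v=e^{u/2}$, the first law reads $\hat R=4v^{-3}Lv$.

Besides the classical Dirichlet problem and Darboux's theorem, we use the following four facts. All four also underlie the original proof, and none concerns $Q'$-curvature.

**(A) Filling.** A closed embeddable CR three-manifold is the strictly pseudoconvex boundary of a compact complex surface carrying a Kähler metric that is smooth up to the boundary. See [HL] and [Lem, Theorem 8.1].

**(B) First eigenfunction.** Let $q$ be a smooth real function on a closed CR manifold with a contact form. Then
$$\inf_{\|\psi\|_2=1}\int\big(|\nabla_b\psi|^2+q\psi^2\big)\,dV$$
is an eigenvalue of $-\Delta_b+q$, with a smooth positive eigenfunction. This is the usual variational argument, using Hörmander's subelliptic estimate [Ho] and Bony's maximum principle [B].

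**(C) Three-manifolds.** The fundamental group of a closed three-manifold is residually finite [AFW, (C.29)]. If it is trivial, the manifold is diffeomorphic to $S^3$ [MT]. Both statements rest on Perelman's work.

**(D) Contact structures** (Eliashberg, Gromov). A weakly symplectically fillable contact structure on $S^3$ is contactomorphic to the standard one [Ge, Theorems 6.5.6 and 4.10.1].

## 3. Three lemmas

In this section $N$ is a closed CR manifold with contact form $\theta$, oriented by $\theta\wedge d\theta$.

Call a one-form $\alpha$ *adapted* if $d\alpha|_\xi=0$, or equivalently $\theta\wedge d\alpha=0$. Since $d(f\theta)|_\xi=f\,d\theta|_\xi$, every local or global section of $\xi^*$ has exactly one adapted extension. This normalization is due to Rumin [Ru].

Given a real function $u\in C^\infty(N)$, let $\beta$ be the adapted real one-form with

$$\beta(Z)=-iZu\qquad\text{for all }Z\in T^{1,0}.$$

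It is linear in $u$ and independent of the choice of $\theta$.

**Lemma 1.** *If $N$ is embeddable, then $\int_N\beta\wedge d\beta\le0$.*

*Proof.* Write $N=\partial X$ as in (A). By strict pseudoconvexity, $\theta\wedge d\theta$ gives the boundary orientation. Let $U\in C^\infty(X)$ be the harmonic function with boundary values $u$, and put $d^c=i(\bar\partial-\partial)$.

In a unitary frame, the Hermitian $2\times2$ matrix $(U_{j\bar k})$ has trace zero. Its determinant is therefore nonpositive, which means that $dd^cU\wedge dd^cU\le0$.

The pullback of $d^cU$ to $N$ agrees with $\beta$ on $\xi$, so it equals $\beta+f\theta$ for a real function $f$. By Stokes' theorem,

$$0\ \ge\ \int_X dd^cU\wedge dd^cU=\int_N(\beta+f\theta)\wedge d(\beta+f\theta)=\int_N\beta\wedge d\beta+\int_Nf^2\,dV .$$

The cross terms drop out because $\int_N\beta\wedge d(f\theta)=\int_Nf\theta\wedge d\beta=0$. ∎

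The next identity is known [CY13], as is Hirachi's transformation law (4) [Hi]; see also [T]. We prove both directly.

**Lemma 2.** $\displaystyle F(e^u\theta)=F(\theta)+6\operatorname{Re}\int_N uQ\,dV-3\int_N\beta\wedge d\beta .$

*Proof.* Consider the local real one-form $\sigma=i\omega-R\theta$. By (1),

$$d\sigma=W_\theta:=\theta\wedge\big(W_1\theta^1+\overline{W_1}\,\theta^{\bar1}\big). \tag{3}$$

So $\sigma$ is adapted. The two-form $W_\theta$ is globally defined.

Let $\hat\theta=e^u\theta$. Differentiating $\hat\theta^1=e^{u/2}(\theta^1+iu_{\bar1}\theta)$ gives

$$d\hat\theta^1|_\xi=e^{u/2}\big(\omega(Z_{\bar1})-\tfrac32u_{\bar1}\big)\,\theta^1\wedge\theta^{\bar1}|_\xi .$$

Comparing with (1) for $\hat\theta$, we find $\hat\omega(Z_{\bar1})=\omega(Z_{\bar1})-\frac32u_{\bar1}$. Hence the real forms $\hat\sigma$ and $\sigma-\frac32\beta$ agree on $\xi$. Both are adapted, so they are equal. Therefore

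$$W_{e^u\theta}=W_\theta-\tfrac32\,d\beta. \tag{4}$$

Next, (2) and one integration by parts give

$$
\begin{aligned}
\frac{d}{dt}\Big|_{t=0}F(e^{tu}\theta)
&=\int_N\Big(-4R\,\Delta_bu-8\operatorname{Re}\big(iu_{11}A_{\bar1\bar1}\big)\Big)dV\\
&=8\operatorname{Re}\int_Nu_{\bar1}W_1\,dV
=4\int_N\beta\wedge W_\theta .
\end{aligned}\tag{5}
$$

The last equality uses (3) and $\beta\equiv i(u_{\bar1}\theta^{\bar1}-u_1\theta^1)$ modulo $\theta$. A further integration by parts shows that (5) equals $6\operatorname{Re}\int_N uQ\,dV$.

Formula (5) holds for every contact form, with the same $\beta$. Apply it to $e^{tu}\theta$ and use (4):

$$\frac{d}{dt}F(e^{tu}\theta)=4\int_N\beta\wedge\Big(W_\theta-\frac{3t}2\,d\beta\Big)=6\operatorname{Re}\int_N uQ\,dV-6t\int_N\beta\wedge d\beta .$$

Now integrate over $0\le t\le1$. ∎

Lemmas 1 and 2 show that $Q$-flat forms minimize $F$. That is, if $N$ is embeddable and $\theta$ is $Q$-flat, then

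$$F(\theta)\ \le\ F(\hat\theta)\ \le\ \int_N\hat R^2\,d\hat V\qquad\text{for every contact form }\hat\theta. \tag{6}$$

In particular, $\mathcal Q'$ does not depend on which $Q$-flat form is used to define it.

**Lemma 3.** *Suppose that $E\ge0$ on $N$. For every real $\phi\in C^\infty(N)$ with $\int_N\phi^4\,dV=1$, there is a contact form $\hat\theta$ with $\int_N\hat R^2\,d\hat V\le16E(\phi)^2$.*

*Proof.* Let $\mu(\lambda)$ be the lowest eigenvalue of $L-\lambda\phi^2$. By its variational definition, $\mu$ is Lipschitz in $\lambda$. We have $\mu(0)\ge0$ by hypothesis. Testing with $\phi$ gives $\mu(E(\phi))\le0$. So $\mu(\lambda)=0$ for some $\lambda\in[0,E(\phi)]$.

By (B), there is a smooth $v>0$ with $Lv=\lambda\phi^2v$. The form $\hat\theta=v^2\theta$ has $\hat R=4\lambda\phi^2v^{-2}$ and $d\hat V=v^4dV$. Hence

$$\int_N\hat R^2\,d\hat V=16\lambda^2\int_N\phi^4\,dV\le16E(\phi)^2. \qquad∎$$

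## 4. Proof of the theorem

By hypothesis, $M$ has a $Q$-flat contact form $\theta$ with $F(\theta)=\mathcal Q'>0$. Fix an open coordinate ball $B\subset M$ and a real function $\phi\in C_c^\infty(B)$ with $\int\phi^4\,dV=1$.

### Step 1. Finite covers have bounded degree

Let $N\to M$ be a connected cover of finite degree $k$. It is embeddable by hypothesis. The lift $\theta_N$ of $\theta$ is $Q$-flat, and $F(\theta_N)=k\mathcal Q'$.

A positive first eigenfunction of $L$ on $M$ lifts to a positive eigenfunction on $N$. This lift is not orthogonal to the positive first eigenfunction of $N$. So the lowest eigenvalues of $L$ on $M$ and on $N$ coincide, and $E\ge0$ on $N$.

The ball $B$ is evenly covered. Copy $\phi$ to one sheet over $B$ and extend it by zero. This changes neither $E(\phi)$ nor $\int\phi^4\,dV$. By (6) and Lemma 3,

$$k\,\mathcal Q'\le16\,E(\phi)^2. \tag{7}$$

The right side does not depend on the cover.

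### Step 2. The universal cover is the standard sphere

By (7), there is a connected finite cover $N\to M$ of maximal degree. Then $\pi_1(N)$ has no proper subgroup of finite index. By (C), this group is trivial and $N$ is diffeomorphic to $S^3$.

The Kähler surface given by (A) is a weak symplectic filling of $N$, because a Kähler form is positive on the complex lines $\xi$. By (D), $N$ is the standard contact sphere. The deck group $\Gamma\cong\pi_1(M)$ is finite and acts freely by contactomorphisms, with quotient $(M,\xi)$. This proves the first assertion.

### Step 3. The constant $16\pi^2$

It remains to choose $\phi$ well in (7). We use the usual concentrating test functions, and we do not need to know that they are optimal.

Take Darboux coordinates centered at a point of $B$, so that $\theta=dt+\frac12(x\,dy-y\,dx)$. Then $dV$ is Lebesgue measure, and $\xi$ is spanned by

$$e_1=\partial_x+\tfrac y2\,\partial_t,\qquad e_2=\partial_y-\tfrac x2\,\partial_t .$$

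The Levi metric on $\xi$ has area form $d\theta=dx\wedge dy$, and the action of $SL(2,\mathbb R)$ on $(x,y)$ preserves $\theta$. So we may assume that $e_1,e_2$ are orthonormal at the origin. Write $|D\psi|^2=(e_1\psi)^2+(e_2\psi)^2$.

For nonzero $\psi\in C_c^\infty(\mathbb R^3)$, put $\psi_\varepsilon=\varepsilon^{-1}\psi(x/\varepsilon,y/\varepsilon,t/\varepsilon^2)$. The integrals $\int\psi_\varepsilon^4$ and $\int|D\psi_\varepsilon|^2$ do not depend on $\varepsilon$. As $\varepsilon\to0$, the support shrinks to the origin and $\int\psi_\varepsilon^2\to0$. Hence $E(\psi_\varepsilon)\to\int|D\psi|^2$. Applying (7) to $\psi_\varepsilon/\|\psi_\varepsilon\|_4$ gives

$$|\Gamma|\,\mathcal Q'\le16\,\frac{\big(\int_{\mathbb R^3}|D\psi|^2\big)^2}{\int_{\mathbb R^3}\psi^4}. \tag{8}$$

Now let $s=(x^2+y^2)/4$ and $\Phi=\big((1+s)^2+t^2\big)^{-1/2}$. Then $|D\Phi|^2=s(\Phi_s^2+\Phi_t^2)=s\Phi^4$. For functions of $(s,t)$ the measure is $4\pi\,ds\,dt$, and $\int_{\mathbb R}\Phi^4\,dt=\frac\pi2(1+s)^{-3}$. Therefore

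$$\int\Phi^4=2\pi^2\int_0^\infty\frac{ds}{(1+s)^3}=\pi^2,\qquad \int|D\Phi|^2=2\pi^2\int_0^\infty\frac{s\,ds}{(1+s)^3}=\pi^2 .$$

To cut off $\Phi$, take $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near the origin, and put $\chi_r=\chi(x/r,y/r,t/r^2)$. The norm $\|D\chi_r\|_4$ does not depend on $r$. By Hölder's inequality,

$$\|\Phi\,D\chi_r\|_2\le\|D\chi\|_4\,\|\Phi\|_{L^4(\operatorname{supp}D\chi_r)}\longrightarrow0\qquad(r\to\infty).$$

Taking $\psi=\chi_r\Phi$ in (8) and letting $r\to\infty$ gives $|\Gamma|\,\mathcal Q'\le16\pi^2$. ∎

In particular, $\mathcal Q'>8\pi^2$ forces $\Gamma$ to be trivial. This is the gap theorem of [CY25].

**Remark.** Takeuchi [T] proved that $Q$-flat forms exist on every closed embeddable CR three-manifold. That result only ensures that $\mathcal Q'$ is always defined, and it can be avoided even there by defining $\mathcal Q'=\inf_\theta F(\theta)$. By (6), this agrees with the usual definition. By Lemmas 1 and 2, the function $u\mapsto F(e^u\theta_N)$ is convex on each embeddable finite cover $N$. If the cover is regular of degree $k$, averaging $u$ over the deck group therefore gives $\mathcal Q'(N)=k\,\mathcal Q'(M)$. Lemma 3 then yields (7) for regular covers. Since every finite cover is covered by a finite regular one, (7) holds in general.
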